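# Comparison Method for Open-Dissipative Quantum Fluids and the Exact Single Vortex of a Photon Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projection optimization method gives an approximate vortex of the complex Gross–Pitaevskii equation for loss parameters $\sigma\le1$, without control of its error. We develop a comparison method that yields exact statements on this whole range. For every $0<\sigma\le1$ there is precisely one vortex whose density stays below saturation and whose radial velocity does not exceed half the sound velocity. Its chemical potential increases strictly and analytically with the losses. It also obeys a min–max principle, so that every admissible trial density bounds it from both sides. For arbitrary losses, and without assuming any symmetry, we prove that no vortex exists at the bulk chemical potential.

## I. Introduction

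Variational methods for closed condensates come with an inequality, since a trial function bounds the ground-state energy. This control is lost in open-dissipative systems such as photon condensates [1]. Their homogeneous steady states are commonly modeled by the complex Gross–Pitaevskii equation (cGPE) [2]

$$\mu\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+g|\Psi|^2+\frac i2\big(\gamma-\Gamma|\Psi|^2\big)\Big]\Psi \tag{1}$$

in two dimensions, with $g,\gamma,\Gamma>0$. We denote the saturation density by $n_{\rm s}=\gamma/\Gamma$, the sound velocity by $c_{\rm s}=\sqrt{gn_{\rm s}/m}$, and the loss parameter by $\sigma=\Gamma/g$.

Simulations show that vortices in such fluids emit a radial flow [3]. Krauß, dos Santos Filho, dos Santos, and Pelster [4] described this flow analytically with their projection optimization method. They fixed $\mu=gn_{\rm s}$ and obtained an approximate vortex that is defined for $\sigma\le1$ and matches numerical results at small losses. Later work treats a harmonic trap [5] and the core size without interaction [6], also by approximate or numerical means.

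The radial equations of this problem coincide with those for spiral waves of the complex Ginzburg–Landau equation [7] with twist $q=\sigma/2$. Such waves were studied by Greenberg [8] and by Kopell and Howard [9], to whom the existence and uniqueness of the selected wave number at small twist go back. Hagan [10] found formally that this wave number is exponentially small, and Aguareles, Baldomá, and Seara [11] proved his formula. These rigorous results are perturbative and hold below an unspecified threshold in $q$.

Here we treat the full range $0<\sigma\le1$. By a *vortex* we mean a smooth solution $\Psi=|\Psi|(r)\,e^{i\varphi+i\Phi(r)}$ of (1) that vanishes only at the origin and obeys $|\Psi|^2\to n_{\rm s}$. The opposite vorticity follows by reflection. We call a vortex *slow* if $|\Psi|^2\le n_{\rm s}$ and its radial velocity satisfies $|v_r|\le c_{\rm s}/2$ everywhere. We prove three results.

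**(A)** For every $\sigma>0$, each bounded solution of (1) with $\mu\le gn_{\rm s}$ is constant.

**(B)** For every $0<\sigma\le1$ there is exactly one slow vortex, up to a constant phase. Its density is strictly increasing, and

$$0<v_r(r)<\frac{\sigma\,c_{\rm s}}{\sqrt{2(1+\sigma^2)}}\qquad(r>0). \tag{2}$$

The ratio $\mu/gn_{\rm s}$ is a real-analytic, strictly increasing function of $\sigma$.

**(C)** This ratio is given exactly by the min–max principle (23).

Principles of type (C) are classical for ground states [12] and for fronts of scalar reaction-diffusion equations [13]. There they rest on a scalar maximum principle, which is not available for (1). Our substitute is to follow the difference of two particle currents from one crossing of the densities to the next.

Section II develops this comparison method. Section III applies it to the vortex and proves (A)–(C). Section IV relates the results to the projection optimization method.

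## II. Comparison Method

Subsection II A introduces the trial states, Subsection II B compares two of them, and Subsection II C interprets the argument geometrically. Throughout this section $0<\sigma=2q\le1$.

### A. General Formulation

We measure lengths in units of $\hbar/\sqrt{2m\mu}$ and densities in units of $\mu/g$. Subsection III A shows that $\mu>0$ is no restriction. Let $f$ be the scaled amplitude, and put

$$\rho=f^2,\qquad v=\Phi',\qquad J=r\rho v,\qquad \nu=gn_{\rm s}/\mu .$$

Then (1) splits into a Bernoulli equation and a continuity equation,

$$Lf:=f''+\frac{f'}r-\frac f{r^2}=(\rho+v^2-1)f, \tag{3}$$

$$J'=qr\rho\,(\nu-\rho). \tag{4}$$

A regular solution is determined by $f'(0)$, $\nu$, and $q$, and depends analytically on them. Since $v_r/c_{\rm s}=v\sqrt{2/\nu}$, a vortex is slow if $\rho\le\nu$ and $8v^2\le\nu$.

A *trial state* is a pair $(f,v)$ with the following properties. The functions $f/r>0$ and $v/r$ are smooth on $[0,\infty)$, Eq. (3) holds, $\rho$ has a finite limit $\rho_\infty>0$, and

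$$J'\ge0,\qquad 8v^2\le\rho_\infty,\qquad v\le r/6 . \tag{5}$$

In particular $v\ge0$, so a trial state is fixed by its density. Interior estimates for (3) show that $f'$ is bounded. We do not impose (4), but use it to define the local gain parameter

$$\nu_{\rm loc}(r)=\rho+\frac{J'}{qr\rho}. \tag{6}$$

It is constant precisely for exact solutions.

We first show that (3), together with $8v^2\le\rho_\infty$, confines the density between two profiles of Fetter's form [14]:

$$\rho_-:=\frac78\,\frac{r^2}{r^2+32/7}\ \le\ \rho\ \le\ \rho_+:=\frac{r^2}{r^2+1}. \tag{7}$$

The function $h=r/\sqrt{r^2+b^2}$ obeys $Lh/h=-(r^2+4b^2)/(r^2+b^2)^2$. Hence $f_\pm=\sqrt{\rho_\pm}$ satisfy

$$Lf_+\le(\rho_+-1)f_+,\qquad Lf_-\ge(\rho_--7/8)f_- .$$

Suppose that $f>f_+$ on a maximal interval. The Wronskian $w=rf_+^2(f/f_+)'$ is nonnegative at its left end, and $w'\ge rff_+(\rho-\rho_+)>0$. So $f/f_+$ increases, the interval is unbounded, and $\rho_\infty>1$. Then $w$ grows like $r^2$, contradicting $w=O(r)$. This proves the upper bound and gives $v^2\le1/8$. Consequently $Lf\le(\rho-7/8)f$, and the same argument with reversed signs proves the lower bound.

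From (7) we get $7/8\le\rho_\infty\le1$, and the amplitude ratio of any two trial states is at least $7/16$. Every trial state also obeys

$$\rho-2v^2-\frac{r^2}{12}\max(1-2\rho,0)>0\qquad(r>0). \tag{8}$$

For $\rho\ge1/2$ this follows from $v^2\le1/8$. For $\rho<1/2$ it follows from $v\le r/6$ and

$$\rho_-\Big(1+\frac{r^2}6\Big)\ge\frac{7r^2}{48}>\frac{r^2}{18}+\frac{r^2}{12}.$$

### B. Comparison of Two States

Consider two trial states and two constants such that

$$\nu_{{\rm loc},1}(r)\ge\nu_1\ge\nu_2\ge\nu_{{\rm loc},2}(r)\qquad\text{for all } r>0. \tag{9}$$

**Comparison principle.** *Condition (9) implies $\nu_1=\nu_2$. If both states solve (4) and their velocities have positive limits, then they coincide.*

Since $J_1=O(r)$, we have $\nu_1\le\rho_{1,\infty}\le1$. Since $J_2'\ge0$, we have $\rho_2\le\nu_2$. It follows that $\nu_1\ge7/8$ and $8v_2^2\le\nu_1$. We introduce

$$y=\ln\frac{f_1}{f_2},\quad \delta=\rho_1-\rho_2,\quad X=J_1-J_2,\quad W=rf_1f_2\,y',\quad \epsilon=\nu_1-\nu_2 .$$

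Equations (3) and (9) give

$$X'\ge qr\big[(\nu_1-\rho_1-\rho_2)\delta+\rho_2\epsilon\big],\qquad W'=rf_1f_2\big(\delta+v_1^2-v_2^2\big). \tag{10}$$

We use a different combination of $X$ and $W$ for each sign of $y$.

*Where $y>0$*, we insert $v_1^2-v_2^2\ge2v_2(v_1-v_2)$ and $v_1-v_2=(X-rv_2\delta)/(r\rho_1)$. This yields

$$W'\ge r\delta\,\big(f_1f_2-2v_2^2e^{-y}\big)+2v_2e^{-y}X .$$

Define

$$\Sigma=X+\sigma W+2\sigma^2J_2\,y .$$

Using $J_2y'=v_2e^{-y}W$, $J_2'y\ge0$, and $2\rho_2y\le\delta$, we obtain

$$\Sigma'-2\sigma v_2e^{-y}\Sigma\ \ge\ qr\delta\Big[\nu_1-(f_1-f_2)^2-4(1+\sigma^2)v_2^2e^{-y}\Big]+qr\rho_2\epsilon . \tag{11}$$

Because $\sigma\le1$, we have $4(1+\sigma^2)v_2^2\le\nu_1$. The bracket is therefore at least

$$(1-e^{-y})\big[\nu_1-\rho_1(1-e^{-y})\big].$$

This is positive, since $\rho_1(1-e^{-y})\le9/16<\nu_1$.

*Where $y<0$*, we insert $v_1^2-v_2^2\le2v_1(v_1-v_2)$ and $v_1-v_2=(X-rv_1\delta)/(r\rho_2)$. This yields

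$$W'\le r\delta\,\big(f_1f_2-2v_1^2e^{y}\big)+2v_1e^{y}X .$$

Define

$$H=\eta X-W,\qquad \eta(r)=\int_0^r2v_1e^{-|y|}\,ds ,$$

so that $0\le q\eta\le r^2/12$. Then

$$H'\ge r|\delta|\Big[f_1f_2-2v_1^2e^{y}-q\eta\,(\nu_1-\rho_1-\rho_2)\Big]+q\eta r\rho_2\epsilon . \tag{12}$$

This bracket is at least the left side of (8) for the first state, so it is positive too.

Now let $Z$ consist of $r=0$ and the zeros of $y$. Let $(a,b)$ be a component of its complement with $X(a)\ge0$.

- If $y>0$ on $(a,b)$, then $W(a)\ge0$ and so $\Sigma(a)\ge0$. By (11), $\Sigma>0$ to the right of $a$. At a finite endpoint $b$ we have $y=0$ and $W\le0$.
- If $y<0$ on $(a,b)$, then $W(a)\le0$ and so $H(a)\ge0$. By (12), $H>0$ to the right of $a$. At a finite endpoint $b$ we have $W\ge0$.

In both cases

$$X(a)\ge0\ \text{ and }\ b<\infty\quad\Longrightarrow\quad X(b)>0 . \tag{13}$$

Assume $\epsilon>0$. We claim that $X\ge0$ on $Z$. Otherwise choose $z\in Z$ with $X(z)<0$, and let $a$ be the largest point of $Z\cap[0,z]$ with $X(a)\ge0$. By (13), $a$ is not the left end of a component, so zeros of $y$ accumulate at $a$ from the right. Then $\delta/\rho_2\to0$ at $a$, and (10) gives $X'>0$ just to the right of $a$. Thus $X>0$ at these zeros, which contradicts the choice of $a$.

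Since $\rho_{1,\infty}\ge\nu_1>\nu_2\ge\rho_{2,\infty}$, there is an unbounded component with $y>0$. On it, $\Sigma>0$ and $\Sigma'\ge qr\rho_2\epsilon$. So $\Sigma$ grows at least like $r^2$, whereas its definition gives $\Sigma=O(r)$. Hence $\epsilon=0$.

Finally, let both states be distinct solutions of (4) with the same $\nu$. Then $y(0)\ne0$. At a first zero of $y$, Eq. (13) gives $X>0$, and exchanging the labels gives $X<0$. So $y$ has no zero, and we may take $y>0$. Now (11) forces $\Sigma$ to grow exponentially, again contradicting $\Sigma=O(r)$. This proves the comparison principle.

We also need its infinitesimal version. Let a trial state solve (4) with $\rho<\nu$, and let $v$ have a positive limit. Let $(\dot f,\dot v,\dot\nu)$ be a solution of the linearization of (3) and (4) at fixed $q$ that is regular at the origin. Put $y=\dot f/f$, and assume that $y$, $y'$, $\dot v$ are bounded and $y\to\dot\nu/2\nu$.

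**Nondegeneracy.** *Such a solution vanishes identically.*

Indeed, we may take $\epsilon=\dot\nu\ge0$. With $X=\dot J$, $W=r\rho y'$, and $\delta=2\rho y$, the linearized equations read

$$X'=qr\big[(\nu-2\rho)\delta+\rho\epsilon\big],\qquad W'=r\delta(\rho-2v^2)+2vX .$$

For $\Sigma=X+\sigma W+2\sigma^2Jy$ they give

$$\Sigma'-2\sigma v\Sigma=qr\delta\big[\nu-4(1+\sigma^2)v^2\big]+2\sigma^2J'y+qr\rho\epsilon ,$$

which is positive where $y>0$. With $\eta=\int_0^r2v\,ds$, Eq. (8) gives $H'>0$ where $y<0$. The preceding argument now applies, with a change of sign replacing the exchange of labels.

### C. Geometrical Interpretation

Whenever the two densities cross, the point $(W,X)$ lies in the upper half-plane. In other words, the state with the larger gain parameter carries the larger current at every crossing.

The role of the velocity bound is visible far from the core. With $u=f'/f$, Eqs. (3) and (4) become

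$$\rho'=2u\rho,\qquad u'=\rho+v^2-1-u^2-\frac ur+\frac1{r^2},\qquad v'=q(\nu-\rho)-2uv-\frac vr . \tag{14}$$

At $r=\infty$ this system has the fixed point $(\nu,0,k)$ with $k=\sqrt{1-\nu}$. Its characteristic polynomial is

$$p(\lambda)=\lambda^3+(4k^2-2\nu)\lambda+4qk\nu . \tag{15}$$

One finds $p(2\sigma k)=2\sigma k\,[4(1+\sigma^2)k^2-\nu]$, which is nonpositive for a slow vortex. So $p$ has two positive roots, and the growth rate $2\sigma k$ in (11) lies between them. The velocity bound thus keeps the growing modes from oscillating.

## III. Photon Bose–Einstein Condensate

Subsection III A determines the chemical potential shift and the far field. Subsection III B derives velocity bounds, and Subsection III C constructs the vortex.

### A. Chemical Potential and Far Field

Let $\Psi$ be any bounded solution of (1), with no restriction on $\sigma$. The following combination is related to the Cole–Hopf transformation of spiral-wave theory [7,10]:

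$$\mathbf F={\rm Re}(\Psi^*\nabla\Psi)+\frac{2g}{\Gamma}\,{\rm Im}(\Psi^*\nabla\Psi).$$

The nonlinear terms cancel in its divergence,

$$\nabla\cdot\mathbf F=|\nabla\Psi|^2+\frac{2m}{\hbar^2}(gn_{\rm s}-\mu)|\Psi|^2 . \tag{16}$$

Assume $\mu\le gn_{\rm s}$, and let $E(R)$ be the integral of (16) over the disk of radius $R$. We conclude by the classical growth argument for planar Liouville theorems. Since $|\mathbf F|\le C|\nabla\Psi|$, the divergence theorem and the Cauchy–Schwarz inequality give $E^2\le2\pi C^2RE'$. If $E$ is positive at some radius, then $(-1/E)'\ge1/(2\pi C^2R)$ beyond it. This is impossible because $\int^\infty dR/R$ diverges. Thus $\nabla\Psi=0$, which proves (A).

Every vortex therefore has $0<\nu<1$. For a slow vortex, $v>0$ by (4). Equations (3) and (4) bound the first three derivatives of $f$ at large $r$, and $f$ converges, so $f',f''\to0$. Then (3) gives $v\to k>0$.

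The roots of (15) have zero sum and negative product. Hence one root is negative and the other two have positive real parts. We can therefore apply the stable manifold construction for asymptotically autonomous systems [15]. For large $R$, the solutions of (14) that stay near the fixed point on $[R,\infty)$ form a one-parameter family. It depends analytically on that parameter and on $(\nu,q)$, in the space of functions that converge at infinity, with the supremum norm.

Subtracting the first terms of the formal series in $1/r$ and repeating the construction with the weight $r^3$ gives

$$\rho=\nu-\frac{k}{qr}+O(r^{-2}),\qquad u=\frac{k}{2q\nu r^2}+O(r^{-3}),\qquad v=k+\frac1{\sigma r}+O(r^{-2}), \tag{17}$$

locally uniformly in the parameters.

### B. Velocity Bounds

From now on $0<\sigma\le1$. We first show that every slow vortex is a trial state. Only the condition $v\le r/6$ needs proof, and (7) is already available.

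For $0<r^2\le9/2$, Eq. (7) gives $\rho>5r^2/54>r^2/16$. The function $h=re^{-r^2/8}$ obeys $Lh=(r^2/16-1)h$. A Wronskian comparison with $h$ therefore yields $ru\ge1-r^2/4$ on this interval.

We have $v'(0)=q\nu/4<1/6$. At a first positive radius with $v=r/6$ we would have $v'\ge1/6$ and $r^2=36v^2\le9/2$. But there (14) gives

$$v'\le\frac{1-\rho}2-\frac16\Big(3-\frac{r^2}2\Big)=\frac{r^2}{12}-\frac\rho2<\frac{r^2}{27}\le\frac16 .$$

So no such radius exists. The comparison principle now shows that there is at most one slow vortex.

Next we show that a slow vortex with $f'\ge0$ satisfies the strict inequalities

$$\max_r v^2<\frac{q^2\nu}{1+\sigma^2}\le\frac\nu8,\qquad f'>0 . \tag{18}$$

With $D=\partial_r+2u+1/r$, differentiating (14) gives

$$Du'=2vv'+2\rho u+\frac u{r^2}-\frac2{r^3},\qquad Dv'=-2vu'-2q\rho u+\frac v{r^2}. \tag{19}$$

For a constant $0\le\beta\le q$, put

$$\zeta=v'+\sigma u'+2(1+\sigma^2)uv-\frac\beta{r^2}.$$

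Using (19) and $Dv=q(\nu-\rho)$, we find

$$(D-2\sigma v)\zeta=\Big[B+\frac{\sigma-2\beta}{r^2}\Big]u+\frac{(1+2\sigma\beta)rv+\beta-2\sigma}{r^3}, \tag{20}$$

where

$$B=\sigma\big[\nu-4(1+\sigma^2)v^2+\sigma^2(\nu-\rho)\big]\ge0 .$$

For $r\ge r_1$ we have $rv\ge J(r_1)/\nu$. If the right side of (20) is positive on $[r_1,\infty)$ and $\zeta(r_1)\ge0$, then $\zeta$ grows exponentially. This is impossible because $\zeta$ is bounded at infinity. We conclude that

$$(1+2\sigma\beta)\frac{J(r_1)}\nu+\beta>2\sigma\quad\Longrightarrow\quad\zeta(r_1)<0 . \tag{21}$$

*Maximal velocity.* By (17), $v$ attains its maximum at a finite radius $r$. Suppose that $v^2\ge q^2\nu/(1+\sigma^2)$ there. From $v'=0$, $v''\le0$, and (19) we get $u'\ge1/(2r^2)-q\rho u/v$. With $\beta=q$ this gives

$$\zeta\ge\frac{2u}v\big[(1+\sigma^2)v^2-q^2\rho\big]\ge0 .$$

It remains to verify the hypothesis of (21). Put $x=\rho(r)/\nu$, and note that $v^2\ge q^2\nu/2$. For $x<7/8$, Eq. (7) implies

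$$r^2\le\frac{256\,x}{7(7-8x)} . \tag{22}$$

If $x\le1/2$, then (4) and the monotonicity of $\rho$ give $v\le qr\nu(1-x)/2$, so $r^2(1-x)^2\ge2$. But (22) and $x(1-x)^2\le4/27$ bound this quantity by $1024/567<2$. Hence $x>1/2$.

In general, (4) gives $J\le qr^2\nu^2/8$, that is, $r\ge8xv/(q\nu)$. In particular $r^2\ge32x^2$. For $1/2\le x\le5/8$ this contradicts (22), because $x(7-8x)\ge5/4>8/7$. Hence $x>5/8$, and

$$(1+\sigma^2)\frac J\nu\ge(1+\sigma^2)\frac{8x^2v^2}{q\nu}\ge8x^2q>3q .$$

This is the hypothesis of (21) for $\beta=q$. It gives $\zeta<0$, a contradiction.

*Strict monotonicity.* Suppose that $u=0$ at some $r>0$, and put $V=rv$. At this point $u'=0$ and $u''\ge0$. Equation (19) then gives $r^2v'\ge1/V$. Equation (14) gives $1-\rho=v^2+r^{-2}$ and thus $r^2v'\le q(V^2+1)-V$. Together these imply $V\ge1/q$.

We may therefore take $\beta=1/V$, and then $\zeta\ge0$. On the other hand, $r=V/v\ge2\sqrt8$, so $\rho>1/2$ by (7). Since $V\ge2\sigma$,

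$$(1+2\sigma\beta)\frac J\nu=(V+2\sigma)\frac\rho\nu>2\sigma .$$

Now (21) gives $\zeta<0$, a contradiction. This proves (18).

### C. Single Vortex Steady State

Let $S$ be the set of $\sigma\in(0,1]$ for which a slow vortex with $f'\ge0$ exists. We show that $S$ is nonempty, closed, and open in $(0,1]$.

*The set is nonempty.* We use Theorem 2.5 of Ref. [11], whose $v$ has the opposite sign. For all sufficiently small $q>0$ it provides a solution of (3) and (4) with $f(0)=v(0)=0$, with $f$ positive and increasing, and with $\rho\to\nu=1-k^2$ and $v\to k$. Moreover, $k\sim Cq^{-1}e^{-\pi/2q}$ as $q\to0$, with a constant $C>0$. We must check that this solution is slow.

Monotonicity gives $\rho\le\nu$ and $0\le v\le qr/2$. Hence $v\le0.3$ for $r\le3/(5q)$.

For small $q$ we also have $\rho(20)>0.9$. Otherwise $1-\rho-v^2\ge0.1-100q^2$ on $[0,20]$. This exceeds $(j/20)^2$, where $j<4$ is the first positive zero of the Bessel function of order one. Sturm comparison would then force $f$ to vanish.

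For large radii, put $P=\rho(v+qu)$. Equation (14) and the Cauchy–Schwarz inequality give

$$(rP)'=qr\rho\,(u^2+v^2+r^{-2}-k^2)\ge qr\big(\tfrac45P^2-k^2\big).$$

Take $q$ so small that $k<e^{-14}/8$, and suppose that $P(r_0)\ge1/4$ for some $r_0\ge3/(5q)$. As long as $P\ge2k$, we have $(rP)'\ge qrP^2/2$. So $rP$ increases, and $P>2k$ persists on $[r_0,e^{14}r_0]$. Integrating over this interval yields $1/(r_0P(r_0))\ge7q$, whereas our assumption gives $1/(r_0P(r_0))\le20q/3$.

Thus $v\le P/\rho<0.3$ for $r\ge3/(5q)$ as well. Hence $8v^2\le0.72<\nu$ everywhere, and all small $\sigma$ belong to $S$.

*The set is closed.* Let $\sigma_j\in S$ converge to $\sigma>0$. By (7), $f_j'(0)\in[7/16,1]$ and $\nu_j\in[7/8,1]$. A subsequence therefore converges locally uniformly to a solution with $f'\ge0$, $\rho_-\le\rho\le\nu$, and $8v^2\le\nu$. Its density tends to $\nu$, since otherwise $J$ would grow like $r^2$. So the limit is a slow vortex.

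*The set is open.* At a large radius $R$, match the solutions that are regular at the origin to the far-field family of Subsection III A. This gives three equations for three unknowns, namely $f'(0)$, $\nu$, and the far-field parameter. A kernel vector of their Jacobian would give a nonzero linearized solution of the kind excluded in Subsection II B. The implicit function theorem therefore yields an analytic branch of vortices, uniformly close to the given one.

The strict inequalities (18) persist along this branch, with (17) ensuring $f'>0$ at large $r$. So the nearby vortices are slow and monotone.

It follows that $S=(0,1]$. Together with uniqueness, this shows that $\nu(\sigma)$ is real-analytic. Equation (18) is the velocity bound (2).

Applying the comparison principle to the vortex and an arbitrary trial state gives

$$\inf_r\nu_{\rm loc}(r)\le\nu\le\sup_r\nu_{\rm loc}(r).$$

Both bounds are attained by the vortex itself. We have thus proved (C):

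$$\boxed{\ \frac{gn_{\rm s}}{\mu}=\max_{\text{trial states}}\ \inf_{r>0}\Big[\rho+\frac2\sigma\,\frac{(r\rho v)'}{r\rho}\Big]=\min_{\text{trial states}}\ \sup_{r>0}\Big[\rho+\frac2\sigma\,\frac{(r\rho v)'}{r\rho}\Big].\ } \tag{23}$$

The class of trial states does not depend on $\sigma$, and $(r\rho v)'\ge0$. So (23) shows that $\nu$ is nonincreasing in $\sigma$. It is not constant, because $\nu<1$ and, by (18), $\nu\to1$ as $\sigma\to0$. Being analytic, it is strictly decreasing. This completes the proof of (B).

## IV. Discussion

### A. Comparison with Projection Optimization

Reference [4] chooses a density, solves the continuity equation exactly, and projects the Bernoulli equation. Equation (23) reverses these roles. One chooses a density, solves the Bernoulli equation algebraically for $v$, and checks (5). The range of the local gain parameter then encloses the exact value of $gn_{\rm s}/\mu$, so the error is known without solving the cGPE. The density ansatz of Ref. [4] also acquires an exact meaning, since two profiles of that form enclose the true density according to (7).

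The far field differs qualitatively from the approximate one. By (A), the choice $\mu=gn_{\rm s}$ is never exact. Instead, $\mu=gn_{\rm s}+mv_\infty^2/2$ with a nonzero outflow velocity $v_\infty$, and (2) gives

$$0<\frac{\mu}{gn_{\rm s}}-1<\frac{\sigma^2}{4(1+\sigma^2)} .$$

By (17), the density deficit decays like $1/r$ rather than $1/r^2$. The radial phase grows like $kr+\sigma^{-1}\ln r$ rather than $\ln^2r$. The term $k$ dominates the velocity only for $r\gtrsim1/(\sigma k)$, which is exponentially large at small losses [10,11]. This is consistent with the good agreement near the core reported in Ref. [4].

Finally, the approximate vortex width of Ref. [4] has a square-root branch point at $\sigma=1$ and becomes complex beyond it. The exact vortex is nondegenerate at $\sigma=1$ and continues analytically to slightly larger losses. The branch point is therefore an artifact of the approximation.

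### B. Range of Validity

Result (A) holds for all losses and requires no symmetry. Results (B) and (C) concern rotationally symmetric slow vortices with $\sigma\le1$. They do not exclude further steady states with faster flow or with a density above saturation, and they do not address dynamical stability. The photon parameters quoted in Ref. [5] correspond to $\sigma\approx10$, where only (A) applies.

## V. Summary and Outlook

We established a comparison principle for radial steady states of the complex Gross–Pitaevskii equation. It gives the existence, uniqueness, and nondegeneracy of the slow vortex on the entire range where the projection approximation is defined. It also gives explicit density and velocity bounds, a chemical potential that increases strictly with the losses, and an exact optimization principle for a system without an energy functional. The same statements hold for one-armed Ginzburg–Landau spirals with twist $0<q\le1/2$.

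The comparison argument relies on real far-field exponents. Regimes in which the growing roots of (15) become complex will therefore need a different tool. Another open question is whether the nondegeneracy proved here can be extended to spectral stability.
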